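\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\def\td{tree-decom\-po\-si\-tion}
\def\ttd{tree of tree-decom\-po\-si\-tions}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{\bf Canonical tree-decompositions\\ from sparse sets of separations}
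\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carmesin, Hamann and Miraftab showed that the principal tangles of any graph are distinguished efficiently by a canonical \ttd. We determine exactly when a single canonical \td\ suffices. This is the case if and only if the tangles are distinguished efficiently by a canonical set of separations, not necessarily nested, of which only finitely many separate any two given vertices.

We deduce an explicit criterion for locally finite graphs, and we show that such a \td\ exists for every connected graph that has neither a thick nor a dominated end. The latter extends a theorem of Jacobs and Knappe beyond locally finite graphs.

We also extend the theorem of Carmesin, Hamann and Miraftab to non-principal tangles.
\end{abstract}

\section{Introduction}

Robertson and Seymour~\cite{GMX} proved that every finite graph has a \td\ that distinguishes its tangles efficiently.\footnote{Definitions are given in Sections~\ref{sec_sep} and~\ref{sec_td}.} By a theorem of Diestel, Hundertmark and Lemanczyk~\cite{DHL} it can be chosen \emph{canonical}, that is, invariant under all automorphisms. For infinite graphs this fails, even for the tangles that come from ends, and two kinds of counterexample are known.

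The first is due to Dunwoody and Kr\"on~\cite{DK}: take a ray and a double ray, and join the first vertex of the ray to the whole double ray. Every separation between the two ends of the double ray has to put the ray on one of its sides, and no \td\ can do this symmetrically. Counterexamples of the second kind are locally finite, see \cite[Example~7.4]{CHM} and \cite[Example~4.9]{EKT}. In them, efficiency forces infinitely many separations of growing order to lie between the same two vertices.

\vspace{.3cm}

Carmesin, Hamann and Miraftab~\cite{CHM} asked when canonical \td s of this kind exist. They showed that a weaker structure always does: every graph has a canonical \emph{\ttd} that distinguishes its principal tangles efficiently. This consists of a \td, \td s of its torsos, \td s of their torsos, and so on. Elbracht, Kneip and Teegen~\cite{EKT} derived this theorem from the existence of a canonical nested set of separators.

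For a single canonical \td, sufficient conditions are known for connected locally finite graphs. It exists if the tangles can be distinguished by separations of bounded order~\cite{CHM}, if the graph is quasi-transitive and accessible~\cite{DJKK}, or if it has no thick end, as shown by Jacobs and Knappe~\cite{JK}.

\vspace{.3cm}

We give a condition that is necessary and sufficient, and that applies to all graphs. Call a set of separations \emph{sparse} if any two vertices are separated by only finitely many of its elements.

\begin{thm}\label{intro_main}
Let $G$ be a graph and let $\Pcal$ be a set of principal tangles of~$G$. Then $G$ has a canonical \td\ that distinguishes $\Pcal$ efficiently if and only if some canonical sparse set of separations distinguishes $\Pcal$ efficiently.

The same holds with both occurrences of `canonical' deleted.
\end{thm}

The separations induced by a \td\ form a sparse set, and both counterexamples above are failures of sparseness. The content of the theorem is that nothing else can go wrong. The sparse set need not be nested, its orders may be unbounded, and its elements may be crossed infinitely often. So the separations can be chosen for each pair of tangles without regard to crossings. For locally finite graphs this leads to the following criterion, which settles the problem, studied in~\cite{JK}, of determining the locally finite graphs to which the finite theorem extends.

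\begin{coro}\label{intro_locfin}
A connected locally finite graph has a canonical \td\ that distinguishes its tangles efficiently if and only if for every finite vertex set $S$ there is a $k\in\N$ with the following property. Any two distinguishable tangles are distinguished efficiently by a separation whose separator has at most $k$ vertices or avoids the orbits of all vertices in~$S$.
\end{coro}

The first counterexample has a dominated end, and those of the second kind have a thick end. We use Theorem~\ref{intro_main} to show that every connected counterexample has one of these two features.

\begin{thm}\label{intro_ends}
Every graph without thick ends has a \td\ that distinguishes its principal tangles efficiently. If the graph is also connected and has no dominated end, then this \td\ can be chosen canonical.
\end{thm}

For locally finite graphs this is the theorem of Jacobs and Knappe. The first assertion should be compared with a result of Albrechtsen, Jacobs, Knappe and Pitz~\cite{AJKP} for the same class of graphs. Their \td\ deals with the tangles of infinite order, including non-principal ones, but not with those of finite order.

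\vspace{.3cm}

When the condition of Theorem~\ref{intro_main} fails, trees of \td s remain available. We show that for these the assumption `principal' can be dropped. One only has to disregard pairs of \emph{twins}: tangles that induce free ultrafilters on the components left by a separator that distinguishes them efficiently. Twins have to be excluded already in the non-canonical theorem of Elm and Kurkofka~\cite{EK} on tangles of infinite order. A principal tangle has no twin, so the following contains \cite[Theorem~1.3]{CHM}.

\begin{thm}\label{intro_ttd}
Every graph has a canonical \ttd\ that efficiently distinguishes any two distinguishable tangles, or robust profiles, that are not twins.
\end{thm}

This is a short deduction from the theorem of~\cite{EKT} on separators. In contrast to it, Theorem~\ref{intro_main} is false for robust profiles, even for principal ones; see Example~\ref{exam_robust}.

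\vspace{.3cm}

The paper is organised as follows. Section~\ref{sec_sep} contains definitions and basic lemmas. In Section~\ref{sec_td} we show how to merge infinitely many invariant \td s whose adhesion sets do not separate each other. In Section~\ref{sec_orbit} we turn a single orbit of separations into a \td. In Section~\ref{sec_main} we uncross separators while keeping sparseness, and prove Theorem~\ref{intro_main}. Sections~\ref{sec_locfin} and~\ref{sec_ends} contain the applications, and Section~\ref{sec_ttd} the proof of Theorem~\ref{intro_ttd}. We close with some remarks.

\section{Sets of separations}\label{sec_sep}

We follow the terminology of~\cite{Diestel}. Throughout, $G$ is a graph with vertex set~$V$. Its vertices are coloured arbitrarily, and $\Gamma$ is the group of all colour-preserving automorphisms. The words \emph{invariant} and \emph{orbit} refer to~$\Gamma$. If there is only one colour, then invariant means canonical. If all colours are distinct, then everything is invariant. We identify components with their vertex sets.

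A \emph{separation} is an ordered pair $t=(A,B)$ of vertex sets, its \emph{sides}, with $G[A]\cup G[B]=G$. Its \emph{separator} is $X_t:=A\cap B$, its \emph{order} is $|t|:=|X_t|$, and its \emph{inverse} is $(B,A)$. We only consider separations of finite order. We write $(A,B)\le(C,D)$ if $A\sub C$ and $D\sub B$. Two separations are \emph{nested} if one of them is comparable with the other or with its inverse, and otherwise they \emph{cross}.

The separation $(A,B)$ \emph{splits} a vertex set if that set meets both $A\sm B$ and $B\sm A$. For a set $N$ of separations let $d_N(u,v)$ be the number of elements of $N$ that split $\{u,v\}$. So $N$ is \emph{sparse} if $d_N(u,v)$ is finite for all $u,v\in V$. Equivalently, every finite set is split by only finitely many elements of~$N$.

The \emph{corners} of $(A,B)$ and $(C,D)$ are the separation $(A\cap C,B\cup D)$, the three separations obtained from it by exchanging $A$ with $B$ or $C$ with~$D$, and the inverses of these four. Two corners are \emph{opposite} if, up to inversion, they differ by both exchanges. The following is immediate from the definitions.

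\begin{lemma}\label{lem_corner}
Let $c$ and $c'$ be opposite corners of $s$ and~$t$. Then $|c|+|c'|=|s|+|t|$. Every set split by $c$ is split by $s$ or by~$t$, and every set split by both $c$ and $c'$ is split by both $s$ and~$t$. No corner splits $X_s$ or~$X_t$.\qed
\end{lemma}

Let $X\sub V$ be finite. A component $C$ of $G-X$ is \emph{tight} if $N(C)=X$. We call $X$ a \emph{minimal $u$--$v$ separator}, or just a \emph{minimal separator}, if $u$ and $v$ lie in distinct tight components of $G-X$.

\begin{lemma}[Halin {\cite[2.4]{Halin}}]\label{lem_halin}
For all $u,v\in V$ and $k\in\N$ there are only finitely many minimal $u$--$v$ separators of size at most~$k$.\qed
\end{lemma}

A separation $t=(A,B)$ is \emph{tight} if each side includes a tight component of $G-X_t$. Its \emph{type} consists of $X_t$ and the set of those tight components that lie in~$A$. So the type forgets where the other components are placed.

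Two minimal separators $X$ and $X'$ \emph{clash} if $X$ meets two components of $G-X'$. Two tight separations \emph{clash} if their separators do. A set is \emph{clash-free} if no two of its elements clash. For separators, this is the notion of nestedness from~\cite{EKT}.

\begin{lemma}\label{lem_clash}
If $X$ clashes with~$X'$, then $X'$ meets every tight component of $G-X$. Hence clashing is symmetric, and two tight separations $s$ and $t$ clash if and only if $s$ splits~$X_t$. In this case $s$ and $t$ cross, and $X_t$ is a minimal $u$--$v$ separator for some $u,v\in X_s$.
\end{lemma}

\begin{proof}
Any two vertices of $X$ are joined by a path through any given tight component of $G-X$. This gives the first assertion. The others follow by applying it in both directions, and from the fact that nested separations do not split each other's separators.
\end{proof}

Separations that do not clash may still cross, as they do in the example of Dunwoody and Kr\"on. We shall verify nestedness as follows.

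\begin{lemma}\label{lem_star}
Let $X,X'\sub V$ be finite. Let $V\sm X$ be partitioned into unions $\alpha$ of components of $G-X$, and $V\sm X'$ into unions $\alpha'$ of components of $G-X'$. If there are classes $\alpha_0$ and $\alpha'_0$ with $V\sm(\alpha_0\cup\alpha'_0)\sub X\cap X'$, then all the separations $(\alpha\cup X,V\sm\alpha)$ and $(\alpha'\cup X',V\sm\alpha')$ are pairwise nested.
\end{lemma}

\begin{proof}
This is clear for classes of the same partition. For $\alpha\ne\alpha_0$ and $\alpha'\ne\alpha'_0$ we have
\[
(\alpha\cup X,V\sm\alpha)\le(V\sm\alpha_0,\alpha_0\cup X)\le(\alpha_0'\cup X',V\sm\alpha_0')\le(V\sm\alpha',\alpha'\cup X').\qedhere
\]
\end{proof}

Let $k\in\N\cup\{\aleph_0\}$, and let $P$ be a set of separations of order less than $k$ that contains every such separation or its inverse. It is a \emph{profile} if the following hold.
\begin{enumerate}[(P1)]
\item If $(C,D)\le(A,B)\in P$, then $(D,C)\notin P$.
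\item If $(A,B),(C,D)\in P$, then $(B\cap D,A\cup C)\notin P$.
\end{enumerate}
By (P1), a profile contains no separation of the form $(V,X)$; so our profiles are regular in the sense of~\cite{EKT}. A profile $P$ is \emph{robust} if there are no $(A,B)\in P$ and no separation $(C,D)$ such that both $(B\cap C,A\cup D)$ and $(B\cap D,A\cup C)$ lie in $P$ and have order less than $|A\cap B|$. The set $P$ is a \emph{tangle} if $G[A_1]\cup G[A_2]\cup G[A_3]\ne G$ for all $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in P$. Every tangle is a robust profile.

A profile $P$ \emph{points to} a component $C$ of $G-X$ if $(V\sm C,C\cup X)\in P$. It is \emph{principal} if it points to a component of $G-X$ whenever $|X|<k$. Every end defines a principal tangle. In a connected locally finite graph $G-X$ has only finitely many components, so by (P2) all profiles are principal.

A separation \emph{distinguishes} two profiles if it lies in one of them and its inverse lies in the other. It does so \emph{efficiently}, or is \emph{efficient for} this pair, if it has minimum order among all such separations. A set of separations \emph{distinguishes $\Pcal$ efficiently} if it contains an efficient separation for every distinguishable pair from~$\Pcal$. A separation, and also its separator, is \emph{relevant} if it is efficient for some pair of principal tangles.

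\begin{lemma}\label{lem_eff}
Let $t$ be efficient for two profiles $P$ and~$Q$, and let $X:=X_t$.
\begin{enumerate}[\rm(i)]
\item The separation $t$ is tight, and every separation of the same type is efficient for $P$ and~$Q$. If $P$ points to a component of $G-X$, then this component is tight.
\item Every separation $s$ has a side with at most $|s|$ vertices of~$X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=(A,B)\in P$.

(i) Let $Y\subsetneq X$, and let $U$ be the union of the components of $G-X$ that lie in $B$ and have neighbourhood~$Y$. Then $(U\cup Y,V\sm U)\le(B,A)$. So this separation lies in~$Q$, and by efficiency also in~$P$. Applying (P2) once for each~$Y$, we see that $P$ contains the separation $t'$ obtained from $t$ by moving all non-tight components to~$A$. As $t'\ne(V,X)$, there is a tight component in~$B$. By (P1), the profile $P$ contains all separations of the same type as~$t$, and it can only point to a tight component. The same applies to $Q$ and $(B,A)$.

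(ii) We may assume that $|s|<|t|$, and hence that $s=(C,D)$ lies in both profiles. The corner $(A\cup C,B\cap D)$ has order at least~$|t|$, since otherwise it would distinguish $P$ and~$Q$ by (P1) and (P2). Its separator is included in $X_s\cup(X\sm C)$. Hence $|X\cap C|\le|s|$.
\end{proof}

The next lemma is essentially due to Carmesin and Kurkofka~\cite{CK}. Its important feature is that the separation of \emph{smaller} order, too, can be replaced by a corner. In the proof of Theorem~\ref{intro_main} this is the only place where we need tangles rather than profiles.

\begin{lemma}\label{lem_exchange}
Let $s$ and $t$ be efficient for pairs $i$ and $j$ of tangles, respectively. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item There are opposite corners $s'$ and $t'$ of $s$ and $t$ such that $s'$ is efficient for $i$ and $t'$ is efficient for~$j$.
\item Two opposite corners are efficient for~$i$, and two opposite corners are efficient for~$j$.
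\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=(A,B)$ and $s=(C,D)$, and let $j=\{P,Q\}$ with $t\in Q$. By symmetry we may assume $|t|\le|s|$.

Assume first that $t$ does not distinguish~$i$; say both tangles of $i$ contain~$t$. By (P1) and (P2), each of the corners $(A\cup C,B\cap D)$ and $(A\cup D,B\cap C)$ distinguishes $i$ if its order is at most~$|s|$. So both have order at least~$|s|$. Hence the opposite corners $(A\cap C,B\cup D)$ and $(A\cap D,B\cup C)$ have order at most~$|t|$. They lie in~$Q$. They do not both lie in~$P$, because $G[B]\cup G[A\cap C]\cup G[A\cap D]=G$. So one of them is efficient for~$j$. The corner opposite to it has order $|s|$ and is therefore efficient for~$i$.

If $t$ distinguishes~$i$, then $|s|=|t|$, and by symmetry we may assume that $s$ distinguishes~$j$; say $s\in Q$. Each of $(A\cup C,B\cap D)$ and $(A\cap C,B\cup D)$ distinguishes $j$ if its order is at most~$|t|$. Their orders sum to~$2|t|$, so both are efficient for~$j$. The same argument applies to~$i$.
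\end{proof}

\section{Tree-decompositions}\label{sec_td}

A \emph{\td} $(T,\Vcal)$ of $G$ consists of a tree $T$ and \emph{parts} $V_x\sub V$ for the nodes $x$ of~$T$, such that every edge of $G$ lies in a part and, for every $v\in V$, the nodes $x$ with $v\in V_x$ span a non-empty subtree~$T_v$. It is \emph{invariant} if $\Gamma$ acts on $T$ so that $V_{gx}=gV_x$ for all $g$ and~$x$.

An oriented edge $xy$ of $T$ \emph{induces} the separation whose sides are the unions of the parts in the two components of $T-xy$. Its separator is the \emph{adhesion set} $V_x\cap V_y$. A \td\ distinguishes whatever its induced separations distinguish. The separation induced by an edge splits $\{u,v\}$ if and only if that edge separates $T_u$ from $T_v$ in~$T$. Hence the induced separations form a sparse set. By the Helly property of subtrees, a finite set that none of them splits lies in a part.

The following converse is standard.

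\begin{lemma}\label{lem_tree}
Let $N$ be a sparse nested set of tight separations. Then there is a \td\ $(T,\Vcal)$ with an orientation of $T$ whose oriented edges induce the elements of~$N$, each exactly once. The construction commutes with isomorphisms. In particular, if $N$ is invariant, then so are $(T,\Vcal)$ and the orientation.
\end{lemma}

\begin{proof}
Let $\bar N$ consist of the elements of $N$ and their inverses. If $(A,B)\le t\le(C,D)$, then $t$ splits $\{u,v\}$ for all $u\in A\sm B$ and $v\in D\sm C$. So intervals in $\bar N$ are finite. By Dunwoody's construction~\cite[\S2]{Dunwoody}, which involves no choices, $\bar N$ is the naturally ordered set of oriented edges of a tree~$T$. Let $V_x$ be the intersection of the sets $A$ over all edges $(A,B)$ leaving~$x$. For every edge $(A,B)$, the parts at both its ends include $A\cap B$, all parts on its first side lie in~$A$, and all others lie in~$B$.

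Hence we obtain a \td\ inducing $\bar N$ once we know that every vertex or edge $Z$ of $G$ lies in a part. If $Z\not\sub V_x$, then some edge $(A,B)$ leaving $x$ satisfies $Z\not\sub A$, and thus $Z\sub B$. So if $Z$ lies in no part, we find a ray $(A_1,B_1)<(A_2,B_2)<\dots$ in $T$ and a vertex $v\in Z$ that lies in no~$A_n$. All these separations split $\{u,v\}$ for any $u\in A_1\sm B_1$, a contradiction.

Finally, orient each edge as it occurs in~$N$. If both orientations occur, subdivide the edge, take the adhesion set as the new part, and orient both halves towards the new node.
\end{proof}

We call this the \td\ \emph{of}~$N$. In it, the distance between $T_u$ and $T_v$ is $d_N(u,v)$.

The next lemma uses that an automorphism which fixes a separator pointwise and preserves both sides can be applied to one side alone. This is analogous to the independence property of Tits~\cite{Tits} for groups acting on trees.

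\begin{lemma}\label{lem_fix}
Let $N$ be an invariant sparse nested set of tight separations, with \td\ $(S,\Wcal)$. Let $r$ be a tight separation that clashes with no element of~$N$. Then the stabiliser $\Gamma_r$ of $r$ fixes a node $z$ of $S$ with $X_r\sub W_z$.
\end{lemma}

\begin{proof}
Let $r=(A,B)$, and let $\Delta_A$ and $\Delta_B$ be the pointwise stabilisers of $A$ and~$B$. Then $\Delta_A\Delta_B$ consists of the elements of $\Gamma_r$ that fix $X_r$ pointwise. So it has finite index in~$\Gamma_r$.

Pick $u\in A\sm B$. If $u$ lies in no separator of an element of~$N$, then $S_u$ is a single node, which $\Delta_A$ fixes. Otherwise, by tightness, some element of $N$ splits two neighbours $w,w'$ of~$u$. These lie in~$A$, so $\Delta_A$ fixes the path between the disjoint subtrees $S_w$ and~$S_{w'}$. Thus $\Delta_A$ fixes a node, and so does~$\Delta_B$. Hence $\Delta_A\Delta_B$ has bounded orbits in~$S$, and so has~$\Gamma_r$. As $\Gamma_r$ inverts no edge, it fixes a node.

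The nodes whose parts include $X_r$ span a non-empty $\Gamma_r$-invariant subtree. Take as $z$ its node closest to the fixed one.
\end{proof}

A set $N$ of separations \emph{covers} a tight separation $t$ if any two tight components of $G-X_t$ on different sides of $t$ lie on different sides of some element of $N$ with separator~$X_t$. It covers a set if it covers all its elements. This relation is transitive. If $N$ covers~$t$, then by Lemma~\ref{lem_eff} it efficiently distinguishes every pair of principal tangles for which $t$ is efficient.

\begin{lemma}\label{lem_merge}
Let $N$ and $R$ be invariant sparse nested sets of tight separations such that $N\cup R$ is clash-free. Then $N\cup R$ is covered by an invariant sparse nested set $N'$ of tight separations, all of whose separators occur in $N\cup R$, such that
\[
d_{N'}(u,v)\le d_N(u,v)\quad\text{whenever}\quad d_R(u,v)=0.
\]
\end{lemma}

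\begin{proof}
Let $(S,\Wcal)$ and $(T,\Vcal)$ be the \td s of $N$ and~$R$. Apply Lemma~\ref{lem_fix} to one edge from each orbit of edges of~$T$, and translate. This yields an equivariant map $a\colon E(T)\to V(S)$ such that $W_{a(e)}$ includes the adhesion set of~$e$.

Let $T'$ be the tree on $V(T)\times V(S)$ that consists of a copy $\{x\}\times S$ of $S$ for every node $x$ of $T$ and an edge between $(x,a(e))$ and $(y,a(e))$ for every edge $e=xy$ of~$T$. It inherits an orientation and an action of~$\Gamma$. Assign the part $V_x\cap W_z$ to $(x,z)$. This is an invariant \td: every edge of $G$ lies in a part, and $V(T_v)\times V(S_v)$ is connected in $T'$ because $a(e)\in S_v$ for all edges $e$ of~$T_v$.

The edges between the copies of $S$ induce the elements of~$R$. Let $N'$ consist of all tight separations that are induced by oriented edges of $T'$ and whose separators occur in $N\cup R$. This set is invariant, sparse and nested. If $d_R(u,v)=0$, then $u$ and $v$ lie in a common part~$V_x$. The copy $\{x\}\times S$ then shows that $T'_u$ and $T'_v$ have distance at most $d_N(u,v)$.

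It remains to cover $t\in N$. Let $f$ be the edge of $S$ that induces~$t$, and let $u$ and $v$ lie in tight components on different sides of~$t$. A $T'_u$--$T'_v$ path projects to an $S_u$--$S_v$ walk in~$S$. So a shortest such path contains a copy of~$f$. The separation induced by this copy splits $\{u,v\}$, and its separator is a subset of~$X_t$. As $X_t$ is a minimal $u$--$v$ separator, it equals~$X_t$. So this separation lies in~$N'$.
\end{proof}

\begin{prop}\label{prop_merge}
Let $(R_i)_{i\in I}$ be a family of invariant nested sets of tight separations whose union is clash-free. If $\sum_{i\in I}d_{R_i}(u,v)$ is finite for all $u,v\in V$, then some invariant sparse nested set of tight separations covers all~$R_i$.
\end{prop}

\begin{proof}
We may assume that $I$ is an ordinal. For $\beta\le I$ we construct invariant sparse nested sets $N_\beta$ of tight separations, with separators occurring in $\bigcup_i R_i$, such that $N_\beta$ covers $R_i$ for all $i<\beta$ and
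\begin{equation}\tag{$*$}\label{eq_mono}
d_{N_\beta}(u,v)\le d_{N_\alpha}(u,v)\quad\text{if $\alpha\le\beta$ and $d_{R_i}(u,v)=0$ for all $\alpha\le i<\beta$.}
\end{equation}
Let $N_0:=\es$, and obtain $N_{\beta+1}$ from $N_\beta$ and $R_\beta$ by Lemma~\ref{lem_merge}.

Let $\lambda$ be a limit ordinal. Fix an ultrafilter on $\lambda$ that contains all non-empty final segments; `almost all' refers to it. Let $N_\lambda$ consist of the tight separations $t$ such that, for every finite $W\sub V$, almost all $N_\beta$ have an element with separator $X_t$ that agrees with $t$ on~$W$. This set is invariant. It is nested, since a crossing is witnessed by at most four vertices.

If $m$ distinct elements of $N_\lambda$ split $\{u,v\}$, then so do $m$ distinct elements of $N_\beta$ for almost all~$\beta$. This gives~\eqref{eq_mono} for~$\lambda$. For all $u$ and~$v$, the premise of \eqref{eq_mono} holds for some $\alpha<\lambda$. So $N_\lambda$ is sparse.

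Finally, let $t\in R_i$ with $i<\lambda$, and let $C$ and $C'$ be tight components on different sides of~$t$. For $i<\beta<\lambda$ pick $t_\beta\in N_\beta$ with separator $X_t$ and with $C$ and $C'$ on different sides. Put each component of $G-X_t$ on the side on which almost all $t_\beta$ put it. The resulting separation lies in $N_\lambda$ and has $C$ and $C'$ on different sides.

The set $N_I$ is as desired.
\end{proof}

\section{The case: one orbit}\label{sec_orbit}

A separation can cross infinitely many elements of a sparse set. We first show that this does not happen if the set is a single orbit. Given a separation $r=(A,B)$ and $Y\sub X_r$, we call $r$ \emph{$Y$-simple} if $A\sm Y$ or $B\sm Y$ lies in a single component of $G-Y$.

\begin{lemma}\label{lem_simple}
Let $F$ be a sparse orbit of tight separations and let $Y\sub V$ be finite. Then all but finitely many $r\in F$ with $Y\sub X_r$ are $Y$-simple.
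\end{lemma}

\begin{proof}
Let $\Delta$ be the pointwise stabiliser of~$Y$, and fix $s\in F$. If $Y\sub gX_s$, then the $\Delta$-orbit of $gs$ is determined by the map $g^{-1}\colon Y\to X_s$. So the elements $r\in F$ with $Y\sub X_r$ form finitely many $\Delta$-orbits. It suffices to show that $\Delta r$ is finite if $r=(A,B)$ is not $Y$-simple.

If some $g\in\Delta$ maps a component $K$ of $G-Y$ to another component~$K'$, then $\Delta$ contains a \emph{swap} of $K$ and~$K'$: the map that is $g$ on~$K$, is $g^{-1}$ on~$K'$, and fixes all other vertices.

Assume first that $X_r=Y$. Each side of $r$ includes two components of $G-Y$. Let $W$ consist of one vertex from each of these four. Consider the pairs of components $K\sub A$ and $K'\sub B$ that lie in a common $\Delta$-orbit. Their swaps map $r$ to pairwise distinct separations, all of which split~$W$. So there are only finitely many such pairs. Hence the $\Delta$-orbits of components that meet both sides of $r$ contain only finitely many components in total, and $\Delta r$ is finite.

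Now assume that $Y\subsetneq X_r$. Then $X_r\sm Y$ and all tight components of $G-X_r$ lie in one component $D$ of $G-Y$. So $r$ splits two vertices $a,b\in D$. As it is not $Y$-simple, it also splits two vertices $u,v\notin D\cup Y$. The swaps of $D$ with components that avoid $u$ and $v$ map $r$ to distinct separations that split $\{u,v\}$. So the $\Delta$-orbit of $D$ is finite, and the stabiliser of $D$ has finite index in~$\Delta$.

Every $g$ in this stabiliser is a product $g_1g_2$ of elements of~$\Delta$, where $g_1$ fixes $V\sm D$ pointwise and $g_2$ fixes $D$ pointwise. The separation $gr$ agrees with $g_1r$ on $D$ and with $g_2r$ elsewhere. Since $g_1r$ splits $\{u,v\}$ and $g_2r$ splits $\{a,b\}$, there are only finitely many possibilities for~$gr$.
\end{proof}

\begin{lemma}\label{lem_cross}
Let $F$ be a sparse orbit of tight separations. Then every separation $t$ crosses only finitely many elements of~$F$.
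\end{lemma}

\begin{proof}
Let $W\supseteq X_t$ be a finite set that meets two components of $G-Y$ for every $Y\sub X_t$ for which there are two. By Lemma~\ref{lem_simple}, all but finitely many $r=(A,B)\in F$ do not split $W$ and are $Y$-simple for $Y:=X_r\cap X_t$. We show that such an $r$ is nested with~$t$.

Say $A\sm Y$ lies in the component $D$ of $G-Y$. We may assume that $A\sm Y$ avoids~$X_t$. Indeed, otherwise $X_t$ meets $A\sm B$, so $W\sub A$. Then $D$ is the only component of $G-Y$, and $B\sm Y$ avoids~$X_t$, so we can exchange $A$ and~$B$.

The set $A\sm Y$ is connected. If $X_r=Y$, then it equals~$D$. Otherwise a tight component in $A$ connects the vertices of $X_r\sm Y$, and every component of $G-X_r$ in $A$ is a proper subset of $D$ and so has a neighbour in $X_r\sm Y$. Thus $A\sm Y$ lies in a single component of $G-X_t$. One side of $t$ then includes~$A$, and the other is included in~$B$.
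\end{proof}

\begin{coro}\label{cor_corner}
Let $s$ and $t$ be crossing tight separations with sparse orbits. Then every corner $c$ of $s$ and $t$ has a sparse orbit.
\end{coro}

\begin{proof}
If $gc$ splits $\{u,v\}$, then so does $gs$ or~$gt$. As $gs$ and $gt$ cross, Lemma~\ref{lem_cross} leaves only finitely many possibilities for the pair $(gs,gt)$, and hence for~$gc$.
\end{proof}

We can now minimise crossing numbers in the manner of Dunwoody and Kr\"on~\cite{DK}.

\begin{prop}\label{prop_orbit}
Let $F$ be a sparse clash-free orbit of tight separations. Then $F$ is covered by an invariant sparse nested set $R$ of tight separations such that all separators of $R$ occur in~$F$, and $d_R(u,v)=0$ whenever $d_F(u,v)=0$.
\end{prop}

\begin{proof}
Let $t$ and $r$ be tight separations with distinct separators that occur in~$F$. These separators have the same size and do not clash. So we can name the sides of $t$ as $A,B$ and those of $r$ as $C,D$, in a unique way, such that $X_r\sub A$ and $X_t\sub D$. Let $t*r$ be obtained from $t$ by replacing $A$ with $A\cup C$ and $B$ with $B\cap D$. Its separator is~$X_t$. A tight component of $G-X_t$ in $B$ avoids $X_r$ and has a neighbour in $X_t\sm X_r\sub D\sm C$, so it lies in~$D$. Hence $t*r$ has the same type as~$t$. Note that $t*r$ and $r*t$ are opposite corners.

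Let $E$ be the smallest superset of $F$ that contains $t*r$ for all crossing $t,r\in E$ with $X_t\ne X_r$. It is invariant, and its elements have sparse orbits by Corollary~\ref{cor_corner}. We show that
\begin{equation}\tag{$\dagger$}\label{eq_fin}
\text{$E$ has only finitely many elements of each type.}
\end{equation}
Let $Y$ be a proper subset of a separator occurring in~$F$. Consider the finitely many $r\in F$ with $Y\sub X_r$ that are not $Y$-simple. Call two tight components of $G-Y$ \emph{similar} if, for each of these~$r$, they both meet~$X_r$, or both avoid $X_r$ and lie on the same side of~$r$. There are finitely many similarity classes. So \eqref{eq_fin} follows if we show, for similar $K$ and~$K'$, that no element of $E$ whose separator avoids $K\cup K'$ splits $K\cup K'$.

First let $r\in F$ be such that $X_r$ avoids $K\cup K'$. If $Y\not\sub X_r$, then $K$ and $K'$ lie in the same component of $G-X_r$. If $r$ is $Y$-simple, then one of its sides lies in the union of $Y$ and the component of $G-Y$ that meets~$X_r$, so the other side includes $K\cup K'$. In the remaining case the claim holds by similarity.

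Now assume the claim for $t$ and~$r$, and let $X_t$ avoid $K\cup K'$. If $X_r$ avoids this set too, then $t*r$ does not split it by Lemma~\ref{lem_corner}. If $X_r$ meets~$K$, say, then $K\sub A$ in the above notation. Hence $K'\sub A$, and again $t*r$ does not split $K\cup K'$. This proves~\eqref{eq_fin}.

By~\eqref{eq_fin}, the set $E$ consists of finitely many orbits. So it is sparse, and by Lemma~\ref{lem_cross} the number $c(t)$ of elements of $E$ that cross $t$ is finite. For crossing $t,r\in E$ with $X_t\ne X_r$, the usual inequality for opposite corners (\cite[Lemma~5.1]{DK}, \cite[Lemma~2.5]{CHM}) reads
\[
c(t*r)+c(r*t)<c(t)+c(r).
\]
Let $E'$ consist of the elements of $E$ that minimise $c$ within their type. Then $E'$ is invariant and covers~$F$, and elements of $E'$ with distinct separators are nested.

For each separator $X$ occurring in~$F$, partition $V\sm X$ by putting two vertices in the same class if no element of $E'$ with separator $X$ splits them. Let $R$ consist of all tight separations $(\alpha\cup X,V\sm\alpha)$, where $\alpha$ is such a class. Then $R$ is invariant and covers~$E'$, and $d_R\le 2d_{E'}$. By Lemma~\ref{lem_corner}, $d_F(u,v)=0$ implies $d_R(u,v)=0$.

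To see that $R$ is nested, we apply Lemma~\ref{lem_star} to distinct separators $X$ and $X'$ and their classes $\alpha_0\supseteq X'\sm X$ and $\alpha_0'\supseteq X\sm X'$. Suppose that some vertex $u\notin X\cap X'$ lies in neither class. Then there are $t,r\in E'$ with separators $X$ and $X'$ such that, in the above notation, $u\in(B\sm A)\cap(C\sm D)$. Thus $B\not\sub D$ and $C\not\sub A$. Moreover, neither side of $t$ is included in~$C$, since $X\not\sub C$, and neither side of $r$ is included in~$B$. So $t$ and $r$ cross, a contradiction.
\end{proof}

\section{Canonical \td s}\label{sec_main}

It remains to remove clashes. The usual method fixes some separations first and replaces later ones by corners. This can destroy sparseness, since a piece of an early separator may be handed on to infinitely many later ones. We therefore give priority to the \emph{later} separations, which Lemma~\ref{lem_exchange} allows, and use compactness.

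\begin{prop}\label{prop_clash}
For every invariant sparse set $F$ of relevant separations there is an invariant sparse clash-free set of relevant separations that efficiently distinguishes every pair of principal tangles that $F$ does.
\end{prop}

\begin{proof}
Join two orbits in $F$ if they contain clashing separations. Each element of $F$ clashes with only finitely many others, so this graph of orbits is locally finite. We treat its components separately. From each component we shall construct separations that split only sets split by an element of that component. The union over all components is then sparse. It is also clash-free. Indeed, if $t$ and $t'$ clash, then some $s$ in the component of $t$ splits~$X_{t'}$. So $t'$ splits~$X_s$, and hence some $s'$ in the component of $t'$ clashes with~$s$.

Thus we may assume that $F$ is the union of the distinct orbits of a finite or infinite sequence $s_1,s_2,\dots$. Let $L_n$ be the smallest set that includes the orbits of all $s_m$ with $m\ge n$ and contains all relevant corners of any two clashing elements of itself. It is invariant. By Corollary~\ref{cor_corner} and Lemma~\ref{lem_corner}, its elements have sparse orbits and split only sets that are split by some $gs_m$ with $m\ge n$. Choose $k_n\ge|s_n|$ so that $k_n\ge|s_m|$ whenever an element of $L_m$ splits~$X_{s_n}$. This is possible, as there are only finitely many such~$m$.

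Fix an index~$K$. For $n=K,K-1,\dots,1$ we construct an invariant set $N_n^K\sub L_n$ of separations of order $|s_n|$ that efficiently distinguishes every pair of principal tangles that $s_n$ does, such that $N_n^K\cup\dots\cup N_K^K$ is clash-free.

Let $R:=N^K_{n+1}\cup\dots\cup N_K^K$. Let $E$ be the set of elements of $L_n$ of order $|s_n|$ that clash with no element of~$R$. For $t\in E$ let $x(t)$ be the number of minimal separators of size $|s_n|$ that $t$ splits. It is finite by Lemmas~\ref{lem_halin} and~\ref{lem_clash}. By Lemma~\ref{lem_corner}, if $t,r\in E$ clash, then their relevant corners of order $|s_n|$ lie in~$E$, and any two opposite such corners $t',r'$ satisfy
\begin{equation}\tag{$\ddagger$}\label{eq_strict}
x(t')+x(r')<x(t)+x(r).
\end{equation}
The inequality is strict because $X_r$ is counted only on the right.

Call $t\in E$ \emph{optimal} for a pair $j$ of principal tangles if it is efficient for~$j$, and no corner $t'$ of $t$ and an element of $E$ clashing with $t$ is efficient for $j$ and has $x(t')<x(t)$. Separations $t$ and $r$ that are optimal for any two pairs do not clash. Indeed, outcome~(i) of Lemma~\ref{lem_exchange} contradicts~\eqref{eq_strict} directly, and outcome~(ii) gives both $2x(t)<x(t)+x(r)$ and $2x(r)<x(t)+x(r)$.

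Let $s_n$ be efficient for~$j$. Starting with $t=s_n$, we find an optimal separation for $j$ in two phases.
\begin{enumerate}[(1)]
\item As long as $t$ clashes with some $r\in R$, replace $t$ by a corner of $t$ and $r$ that is efficient for~$j$. It exists by Lemma~\ref{lem_exchange}. Since $R$ is clash-free, the set of separators of $R$ that $t$ splits shrinks strictly in each step. In particular, every $r$ that we use clashes with $s_n$ and so has order at most~$k_n$.
\item Now $t\in E$. As long as $t$ is not optimal for~$j$, replace it by a corner that witnesses this.
\end{enumerate}
Let $N^K_n$ be the union of the orbits of the resulting separations, over all~$j$, and let $\Tcal_n^K$ be the set of types of the resulting separations themselves. We claim that both phases terminate, and that $\Tcal^K_n$ is included in a finite set that does not depend on~$K$.

Let $U_0:=X_{s_n}$. Obtain $U_{i+1}$ from $U_i$ by adding all minimal $u$--$v$ separators of size at most $k_n$ with $u,v\in U_i$. These sets are finite and depend on neither $K$ nor~$j$. By Lemma~\ref{lem_clash}, all separators involved in the first $i$ steps lie in~$U_i$. So the first phase has at most $p:=2^{|U_1|}$ steps. At its end we have $x(t)\le q:=2^{|U_{p+1}|}$, so the second phase has at most $q$ steps.

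Hence the resulting separation is $s_n$ or, up to inversion, a corner $(A\cap C,B\cup D)$ of clashing separations $(A,B)$ and $(C,D)$ whose separators lie in $U:=U_{p+q}$. The separator $X\sub U$ of this corner meets both $A\sm B$ and $C\sm D$. A component of $G-X$ in $B\cup D$ that avoids $U$ lies in $B\sm A$ or in $D\sm C$, and so it is not tight. Thus all tight components in $B\cup D$ meet~$U$, which leaves finitely many possibilities for the type. This proves the claim.

If the sequence $(s_n)$ is finite, let $\Tcal_n:=\Tcal_n^K$ for the last index~$K$. Otherwise fix a free ultrafilter on~$\N$, and let $\Tcal_n$ be the value that $\Tcal_n^K$ takes for almost all~$K$. For each type in $\Tcal_n$ pick one element of $L_n$ of this type, and let $N_n$ be the union of their orbits.

We show that $\bigcup_n N_n$ is as desired. It is clash-free, since clashing depends only on separators and for any $n$ and $m$ there is a $K$ with $\Tcal_n=\Tcal_n^K$ and $\Tcal_m=\Tcal_m^K$. It distinguishes the required pairs efficiently by Lemma~\ref{lem_eff}\,(i) and invariance. Each $N_n$ is a finite union of sparse orbits, and any two vertices are split by elements of only finitely many~$L_n$. So $\bigcup_n N_n$ is sparse.
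\end{proof}

\begin{thm}\label{thm_main}
For every invariant sparse set $F$ of separations of $G$ there is an invariant \td\ of $G$ that efficiently distinguishes every pair of principal tangles that $F$ does.
\end{thm}

As the separations induced by a \td\ form a sparse set, this implies Theorem~\ref{intro_main}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Delete all elements of $F$ that are not relevant. By Proposition~\ref{prop_clash} we may assume that $F$ is clash-free. Apply Proposition~\ref{prop_orbit} to each orbit $F_i\sub F$ to obtain a set~$R_i$. Any two vertices are split by elements of only finitely many~$F_i$, so the family $(R_i)$ satisfies the assumptions of Proposition~\ref{prop_merge}. Hence $F$ is covered by an invariant sparse nested set of tight separations. The \td\ of this set is as desired.
\end{proof}

Theorem~\ref{thm_main} does not extend to robust principal profiles, not even if $G$ is countable and $\Gamma$ is trivial.

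\begin{exam}\label{exam_robust}
For $n\ge1$ take disjoint cliques $L_n$ and $M_n$ of size $2^n$ and $H_n$ of size $5\cdot2^{n-1}$. Join $H_n$ completely to $L_n\cup M_n\cup L_{n+1}$. Add a countably infinite clique~$K$, and join it completely to $L_1$ and to all~$M_n$. Let $Q$ be the tangle of all separations $(A,B)$ with $K\sub B$.

Fix $n$ and put $m:=2^n$. By induction there are $m$ disjoint $L_n$--$K$ paths through cliques of index less than~$n$; call them \emph{left paths}. There are also $6m$ disjoint paths from $M_{n+1}\cup L_{n+2}$ to $K$ with inner vertices in $H_{n+2}\cup M_{n+2}$; call them \emph{right paths}. The ends of all these paths in $K$ can be chosen freely.

The set $b_n:=M_n\cup L_{n+1}\cup H_{n+1}$ has size~$8m$. A vertex of $M_n$ is joined to a vertex of $H_{n+1}$ by $2m+6m$ independent paths, and to a vertex of $L_{n+1}$ by $\frac52m+5m$, through $H_n$ and through $K$ respectively. So no separation of order at most $7m$ splits~$b_n$. Hence the separations $(A,B)$ of order at most $7m$ with $b_n\sub B$ form a principal profile~$P_n$.

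Let $(A,B)\in P_n\sm Q$ have separator~$X$. Then $K\sub A$, so $M_n\sub X$. Also $H_{n+1}\sub X$: otherwise the remaining vertices of $X$ are all needed for the right paths, and $H_{n+1}\sm X$ is joined to $K\sm X$ via $L_{n+1}$, $H_n$ and a left path. The at most $m$ vertices of $X$ outside $M_n\cup H_{n+1}$ include neither $L_{n+1}$ nor~$H_n$, so they must meet all left paths. Thus
\[
|X|=7m,\qquad M_n\cup H_{n+1}\sub X,\qquad X\cap(K\cup H_n\cup L_{n+1}\cup M_{n+1})=\es.
\]
In particular, $P_n$ and $Q$ agree on all separations of order less than~$7m$.

Suppose that $(A,B)\in P_n$ and $(C,D)$ witness that $P_n$ is not robust. The two corners in question have order less than~$7m$, so they lie in the tangle~$Q$. Hence $(A,B)\notin Q$, and its separator is as above. As both corners lie in~$P_n$, we have $L_{n+1}\sub C\cap D$. The clique $H_{n+1}$ lies in~$C$, say. Then the separator of $(B\cap C,A\cup D)$ includes the set $H_{n+1}\cup L_{n+1}$ of size~$7m$, a contradiction. So $P_n$ is robust.

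The separation with separator $L_n\cup M_n\cup H_{n+1}$ that splits off $H_n\cup L_{n+1}$ distinguishes $P_n$ efficiently from $Q$ and from all $P_{n'}$ with $n'>n$. These separations form a sparse set.

On the other hand, let $t_1,t_2,\dots$ be nested, where $t_n$ is efficient for $P_n$ and~$Q$. Let $C_n$ be the component of $G-X_{t_n}$ that includes $H_n\cup L_{n+1}$. The separator of $t_{n+1}$ includes $M_{n+1}$ and is not split by~$t_n$, so it avoids~$C_n$. As $C_n$ has neighbours in~$H_{n+1}$, we get $C_n\sub C_{n+1}$. Hence all $t_n$ separate $H_1$ from~$K$. So no \td\ distinguishes $\{Q,P_1,P_2,\dots\}$ efficiently.
\end{exam}

\section{Locally finite and countable graphs}\label{sec_locfin}

The \emph{order} of a distinguishable pair of tangles is the order of the separations that are efficient for it. The following contains Corollary~\ref{intro_locfin} and its non-canonical analogue.

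\begin{thm}\label{thm_locfin}
Let $G$ be connected and locally finite, and let $\Pcal$ be a set of tangles. Then $G$ has an invariant \td\ that distinguishes $\Pcal$ efficiently if and only if for every finite $S\sub V$ there is a $k\in\N$ such that every pair from $\Pcal$ of order greater than $k$ has an efficient separation whose separator avoids~$\Gamma S$.
\end{thm}

\begin{proof}
A tight separation with $v$ in its separator splits the finite set $N(v)$. So only finitely many relevant separations induced by a given invariant \td\ have a separator that meets~$S$. By invariance, any bound $k$ on their orders is as required.

Conversely, let $S_1\sub S_2\sub\dots$ be finite sets with union~$V$, and let $k_1<k_2<\dots$ be corresponding numbers. Let $F$ consist of all relevant separations $t$ such that $X_t$ avoids $\Gamma S_m$ whenever $k_m<|t|$. Then $F$ is invariant and distinguishes $\Pcal$ efficiently. The separators of $F$ that contain a given vertex $v$ have bounded size, and they are minimal separators between two neighbours of~$v$. By Lemma~\ref{lem_halin} there are finitely many of them, and each belongs to finitely many separations. The separator of a separation that splits $\{u,v\}$ meets any fixed $u$--$v$ path. So $F$ is sparse, and Theorem~\ref{thm_main} applies.
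\end{proof}

Without symmetry, the placement of the non-tight components can often be ignored. Recall that a connected graph has a normal spanning tree if it is countable or contains no subdivision of~$K^{\aleph_0}$, by theorems of Jung and Halin; see \cite[Section~8.2]{Diestel}.

\begin{lemma}\label{lem_nst}
Assume that all components of $G$ have normal spanning trees, and let $\Pcal$ be a set of principal tangles. For every distinguishable pair from $\Pcal$ choose the separator $X$ of an efficient separation, and let $C$ and $C'$ be the components of $G-X$ to which the two tangles point. Assume that for all $u,v\in V$ only finitely many sets $X$ occur with one of $u,v$ in $C$ and the other in~$C'$. Then some \td\ distinguishes $\Pcal$ efficiently.
\end{lemma}

\begin{proof}
In the tree-order of a normal spanning forest, $C$ and $C'$ have least vertices $c$ and~$c'$. Name them so that $c\not<c'$, and let $F$ consist of the separations $(C\cup X,V\sm C)$. It distinguishes $\Pcal$ efficiently. By Theorem~\ref{intro_main} it suffices to show that each vertex $u$ lies in only finitely many of the sets~$C$.

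Let $u\in C$. If $c'<c$, then $c'$ is one of the finitely many vertices below~$u$, which leaves finitely many possibilities for~$X$. Otherwise $c$ and $c'$ are incomparable. Every vertex of $X$ has neighbours in $C$ and in~$C'$, so it is comparable with $c$ and with~$c'$. Hence all of $X$ lies below~$u$, and again there are finitely many possibilities.
\end{proof}

\begin{coro}\label{cor_countable}
Let $G$ be countable and let $\Pcal$ be a set of principal tangles. Then some \td\ distinguishes $\Pcal$ efficiently if and only if for every finite $S\sub V$ there is a $k\in\N$ such that every pair from $\Pcal$ of order greater than $k$ has an efficient separation that does not split~$S$.
\end{coro}

\begin{proof}
The condition is necessary by sparseness. Conversely, let $S_1\sub S_2\sub\dots$ be finite sets with union~$V$, with corresponding numbers $k_1<k_2<\dots$. For each pair choose an efficient separation $t$ that splits no $S_m$ with $k_m<|t|$. Those that split $\{u,v\}$ have bounded order. So Lemma~\ref{lem_nst} applies, by Lemmas~\ref{lem_halin} and~\ref{lem_eff}.
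\end{proof}

\section{Thick and dominated ends}\label{sec_ends}

For an end $\omega$ and a finite $S\sub V$, let $C(S,\omega)$ be the component of $G-S$ that contains tails of the rays in~$\omega$. The end is \emph{thick} if it contains infinitely many disjoint rays. A vertex $v$ \emph{dominates} $\omega$ if $v\in C(S,\omega)$ for all finite $S\sub V\sm\{v\}$.

If $\omega$ is not thick, then it has finite degree and finitely many dominating vertices. Hence there is a $d\in\N$ such that every finite set is avoided by some $C(Z,\omega)$ with $|Z|\le d$; see \cite[Section~5.1]{GH}.

A finite set $Z$ is \emph{critical} if $G-Z$ has infinitely many tight components. Then $Z$ meets at most one component of $G-X$, for every finite~$X$.

\begin{lemma}\label{lem_limit}
Let $G$ have no thick end. Let $X_1,X_2,\dots$ be distinct relevant separators, and let $K_n$ and $K_n'$ be distinct tight components of $G-X_n$. Then one of the following holds.
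\begin{enumerate}[\rm(i)]
\item There are a critical set $Z$ and, for infinitely many~$n$, distinct tight components $C_n$ of $G-Z$ such that $C_n$ meets $X_n$ and includes $K_n$ or~$K_n'$. In particular, $X_n\sub C_n\cup Z$.
\item There is an end $\omega$ such that every $C(S,\omega)$ includes some $K_n$ or~$K'_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
After passing to a subsequence, we can pick distinct vertices $x_n\in X_n$. Assume first that deleting some finite set leaves infinitely many components that contain some~$x_n$. Infinitely many of them have the same neighbourhood~$Z$, which is thus critical. One of $K_n$ and $K_n'$ avoids~$Z$, and so lies in the component of $G-Z$ that contains~$x_n$. This gives~(i).

Otherwise fix a free ultrafilter on~$\N$. For every finite $S$ one component of $G-S$ contains almost all~$x_n$. These components are compatible under inclusion, so by \cite[Theorem~2.2]{DKu} they are the components $C(S,\omega)$ for some end~$\omega$. Let $d$ be as above and let $S$ be finite. We recursively choose sets $C_1\supseteq C_2\supseteq\dots\supseteq C_{2d+2}$ of the form $C(Z,\omega)$ with $|Z|\le d$, and finite connected sets $W_i\sub C_i$, such that $C_1$ avoids~$S$, every vertex of $N(C_i)$ has a neighbour in~$W_i$, and $C_{i+1}$ avoids~$W_i$.

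Pick $n$ with $x_n\in C_{2d+2}$. Suppose that neither $K_n$ nor $K_n'$ lies in~$C_1$. Then both meet every $N(C_i)$, so $X_n$ meets every~$W_i$. Hence the separation $(V\sm C_{d+2},C_{d+2}\cup N(C_{d+2}))$, which has order at most~$d$, has more than $d$ vertices of $X_n$ on each side. This contradicts Lemma~\ref{lem_eff}\,(ii). As $C_1\sub C(S,\omega)$, we obtain~(ii).
\end{proof}

For the canonical part of Theorem~\ref{intro_ends} we single out finitely many components at each critical set. Elm and Kurkofka~\cite{EK} make a similar selection, but not a canonical one.

\begin{lemma}\label{lem_except}
Let $G$ have no dominated end. Then for all critical sets $Z$ we can canonically declare finitely many tight components of $G-Z$ \emph{exceptional}, in such a way that of any two intersecting critical sets, one avoids all non-exceptional tight components of the other.
\end{lemma}

\begin{proof}
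Let $y\in V$ and let $\Scal_0$ be the set of critical sets containing~$y$. Let $\Scal_{\alpha+1}$ consist of those $Z\in\Scal_\alpha$ for which infinitely many tight components of $G-Z$ meet elements of~$\Scal_\alpha$. At limits take intersections.

Suppose that this sequence stabilises at some $\Scal\ne\es$, and pick $Z_1\in\Scal$. Given $Z_n\in\Scal$, choose a tight component of $G-Z_n$ that avoids $W_1,\dots,W_{n-1}$ and meets some $Z_{n+1}\in\Scal$. In it, choose a finite connected set $W_n$ that meets $Z_{n+1}$ and contains a neighbour of every vertex of~$Z_n$. The sets $W_n$ are disjoint, consecutive ones are adjacent, and each contains a neighbour of~$y$. So $y$ dominates an end, a contradiction.

Hence every $Z\in\Scal_0$ has a \emph{$y$-rank}, the ordinal $\alpha$ with $Z\in\Scal_\alpha\sm\Scal_{\alpha+1}$. Declare a tight component of $G-Z$ exceptional if, for some $y\in Z$, it meets a critical set that contains $y$ and has at least the $y$-rank of~$Z$. There are finitely many such components. If $y\in Z\cap Z'$, then the set of larger or equal $y$-rank avoids the non-exceptional tight components of the other.
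\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro_ends}]
Let $G$ have no thick end. Neither outcome of Lemma~\ref{lem_limit} is possible if $u\in K_n$ and $v\in K_n'$ for all~$n$. So only finitely many relevant separators are minimal $u$--$v$ separators. As $G$ contains no subdivision of~$K^{\aleph_0}$, the first assertion follows from Lemma~\ref{lem_nst}.

Now let $G$ also be connected and without dominated ends. Let $X$ be a relevant separator. Whenever $Z$ is critical and $C$ is a non-exceptional tight component of $G-Z$ with $X\cap C\ne\es$ and $X\sub C\cup Z$, let $O(Z,C)$ be the set of components of $G-X$ that are not included in~$C$. Consider the finest equivalence relation on the components of $G-X$ for which each $O(Z,C)$ lies within one class. We claim that distinct tight components are inequivalent.

If $Z\not\sub X$, let $K_Z$ be the component of $G-X$ that meets~$Z$. It includes a tight component of $G-Z$, so $Z\cap X\sub N(K_Z)$. Every other $K\in O(Z,C)$ avoids $Z\cup C$. So it satisfies $\es\ne N(K)\sub Z\cap X$ and is not tight.

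Let $O=O(Z,C)$ and $O'=O(Z',C')$ have a common element~$K$. If $Z\cap Z'\ne\es$, then by Lemma~\ref{lem_except} we may assume that $C$ avoids~$Z'$. As $C$ meets $X\sub C'\cup Z'$, we get $C\sub C'$ and $O'\sub O$. If $Z\cap Z'=\es$, then $K$ must be $K_Z$ or~$K_{Z'}$; say $K=K_Z$. If $K$ is not also~$K_{Z'}$, then $Z\cap X\sub N(K)\sub Z'$, so $Z\cap X=\es$ and $O=\{K\}\sub O'$. In summary, if neither of $O$ and $O'$ includes the other, then $K_Z=K_{Z'}$.

Consider a shortest sequence of sets $O(Z,C)$, with consecutive ones intersecting, that links two tight components. No set in it includes its neighbour, so they all have the same~$K_Z$. Both tight components equal this~$K_Z$. This proves the claim.

Let $F$ consist of the separations $(\alpha\cup X,V\sm\alpha)$, where $X$ is relevant and $\alpha$ is the union of an equivalence class. It is canonical, and by the claim it distinguishes the principal tangles efficiently. By Theorem~\ref{intro_main} it remains to show that $F$ is sparse.

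Suppose that infinitely many elements of $F$ split $\{u,v\}$. At most two of them share a separator. So among their separators there are distinct $X_1,X_2,\dots$ that all contain the same vertex $w$ of a fixed $u$--$v$ path. Apply Lemma~\ref{lem_limit}, with any choice of $K_n$ and~$K_n'$. In case~(ii), the vertex $w$ has a neighbour in every $C(S,\omega)$ and so dominates~$\omega$. In case~(i), some $C_n$ is non-exceptional and avoids $u$ and~$v$. Then the components of $G-X_n$ that contain $u$ and $v$ both lie in $O(Z,C_n)$ and are equivalent. Both cases are contradictory.
\end{proof}

\section{Trees of \td s}\label{sec_ttd}

The \emph{torso} of a part is obtained from the graph it induces by making the adhesion sets at its node complete. A \emph{\ttd} of $G$~\cite{CHM} is a rooted tree with a graph $G_x$ and a \td\ of $G_x$ for every node~$x$, such that the root carries $G$ and the children of $x$ carry torsos of the \td\ of~$G_x$.

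It \emph{distinguishes} two profiles \emph{efficiently} if there are a node $x$ and a separation $t$ of $G$ that is efficient for them, such that $G_x$ contains~$X_t$, meets all tight components of $G-X_t$, and the restriction of $t$ to $G_x$ is induced by the \td\ of~$G_x$. This phrasing avoids the induced profiles of~\cite{CHM}: the restriction determines the type of~$t$, and hence how the two profiles orient it.

Two profiles are \emph{twins} if some separation $t$ is efficient for them and neither of them points to a component of $G-X_t$.

We use the following theorem of Elbracht, Kneip and Teegen. In this section, \emph{canonical} means that the construction commutes with isomorphisms of the pair $(G,\Pcal)$.

\begin{thm}[{\cite[Theorem~1.3]{EKT}}]\label{thm_EKT}
Let $\Pcal$ be a set of pairwise distinguishable robust profiles of~$G$. Then there is a canonical clash-free set of separators of efficient separations that contains, for every two profiles in~$\Pcal$, the separator of a separation that is efficient for them.\qed
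\end{thm}

Applied to the maximal robust profiles, the next result gives Theorem~\ref{intro_ttd}. Its proof is modelled on the principal case in~\cite{CHM,EKT}.

\begin{thm}\label{thm_ttd}
Let $\Pcal$ be a set of pairwise distinguishable robust profiles of~$G$. Then $G$ has a canonical \ttd\ that efficiently distinguishes any two profiles in $\Pcal$ that are not twins. At nodes of distance $k$ from the root, all adhesion sets have size~$k$.
\end{thm}

\begin{proof}
Let $\Xcal$ be the set from Theorem~\ref{thm_EKT}. Let $\Ycal\supseteq\Xcal$ consist of the neighbourhoods of all components of $G-X$, for all $X\in\Xcal$. If $Y=N(C)\subsetneq X$ is such a set, then $C$ and the component that includes $X\sm Y$ are tight components of $G-Y$, and all other components of $G-Y$ are components of $G-X$. So every $Y\in\Ycal$ is a minimal separator, and the neighbourhoods of all components of $G-Y$ lie in~$\Ycal$. Moreover, $\Ycal$ is clash-free: if $Y\sub X$ clashes with $Y'\sub X'$, then $X$ clashes with~$Y'$, and hence, by the symmetry of clashing, with~$X'$.

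We construct the tree recursively. The graph $H$ at a node of distance $k$ from the root, with vertex set~$U$, will have the following properties, which hold at the root.
\begin{enumerate}[(a)]
\item Every component of $G-U$ has fewer than $k$ neighbours, and $H$ is obtained from $G[U]$ by making all these neighbourhoods complete.
\item If $Y\in\Ycal$ with $Y\sub U$ and $|Y|<k$, then $U$ meets at most one component of $G-Y$.
\end{enumerate}
By~(a), for every $Y\sub U$ the components of $H-Y$ are the non-empty sets $C\cap U$, where $C$ is a component of $G-Y$, and $N_H(C\cap U)=N(C)$.

Let $Y\in\Ycal$ with $Y\sub U$ and $|Y|=k$. By~(a), all tight components of $G-Y$ meet~$U$. No other component $C$ does, by (b) applied to $N(C)$. So all components of $H-Y$ are tight. Let $N_H$ consist of the separations $(C\cup Y,U\sm C)$ of~$H$, for all such $Y$ and all components $C$ of $H-Y$. It is sparse by Lemma~\ref{lem_halin}. For two distinct such sets $Y$ and~$Y'$, every component of $H-Y$ that avoids $Y'$ has a neighbour in $Y\sm Y'$, and so lies in the component of $H-Y'$ that meets~$Y$. Thus $N_H$ is nested by Lemma~\ref{lem_star}.

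Assign the \td\ of $N_H$ to our node, and give it one child for each torso. The torsos satisfy (b) for $k+1$, since no part is split by an element of~$N_H$. They also satisfy~(a). Indeed, for every part $U'$, the neighbourhood of each component of $H-U'$ lies in an adhesion set at~$U'$, and each of these adhesion sets is such a neighbourhood. No choices were made, so the construction is canonical.

Let $P,Q\in\Pcal$ not be twins, and let $X\in\Xcal$ be the separator of a separation that is efficient for them. One of them points to a component $C$ of $G-X$. This component is tight by Lemma~\ref{lem_eff}, and $(C\cup X,V\sm C)$ is efficient for $P$ and~$Q$. If $X\sub V(H)$, then no element of $N_H$ splits~$X$, so $X$ lies in a part. Hence $X$ lies in the graph $H$ of some node at distance $|X|$ from the root. This graph meets all tight components of $G-X$, and $N_H$ contains the restriction of $(C\cup X,V\sm C)$.
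\end{proof}

\section{Concluding remarks}

\begin{remark}
The proof of Theorem~\ref{thm_main} uses the definition of $\Gamma$ only in Lemmas~\ref{lem_fix} and~\ref{lem_simple}. So the theorem holds for every group of automorphisms that is closed under the two operations used there. Given an element that fixes a finite set $Y$ pointwise, these are applying it only to an invariant union of components of $G-Y$, and forming the swap of two components.
\end{remark}

\begin{remark}
We leave two questions open. Does Theorem~\ref{intro_main} extend to non-principal tangles that are not twins? Our limit step in Proposition~\ref{prop_merge} keeps two given components apart, but not a component and a free ultrafilter of components. And which graphs have a canonical nested set of separations, not necessarily sparse, that distinguishes their principal tangles efficiently? Connected locally finite graphs do~\cite{CHM,EKT}, and without canonicity all graphs do~\cite{Carmesin}.
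\end{remark}

{\bf Further related work.}
MacManus and Miraftab~\cite{MM} show that systems of separations which need not be nested give rise, under finiteness conditions related to sparseness, to decompositions modelled on median graphs. Their construction keeps the given separations. Theorem~\ref{thm_main} changes the separations, but yields a tree and loses none of the efficiently distinguished pairs of principal tangles.

\end{document}
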